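\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\be}{\beta}
\newcommand{\ep}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\Ups}{\Upsilon}
\newcommand{\barm}{\overline{M}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\hRic}{\widehat{\operatorname{Ric}}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{example*}{Example}

\begin{document}

\title[Projective Compactness via Geodesics]{Scalar Curvature and
  Projective Compactness via Geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Let $g$ be a pseudo--Riemannian metric on the interior of a manifold
  with boundary. Suppose that its projective structure extends smoothly
  to the boundary, while its Levi--Civita connection extends near no
  boundary point. \v Cap and Gover used tractor calculus to prove that
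  the scalar curvature then extends, and that $g$ is projectively
  compact of order $2$ if the boundary values of the scalar curvature
  are non--zero. We give a short and self--contained proof that needs
  neither tractors nor prolongation. A quantity conserved along
  geodesics shows that a rescaling of the inverse metric is smooth up to
  the boundary. The transformation law of the Ricci tensor then shows
  that the determinant of this rescaling is, up to sign, the required
  defining function.
\end{abstract}

\subjclass[2020]{Primary 53A20, 53B10; Secondary 53C21, 53C22}

\maketitle

\section{Introduction}

Let $\barm=M\cup\partial M$ be a smooth $(n+1)$--dimensional manifold
with boundary, whose interior $M$ carries a pseudo--Riemannian metric
$g$. When $\partial M$ lies at infinity for $g$, the Levi--Civita
connection $\nabla$ is singular there. Its unparametrized geodesics may
nevertheless be perfectly regular, as are the straight chords in the
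Klein model of hyperbolic space. In that case one says that the
projective structure of $g$ extends to $\barm$. The stronger notion of
\textit{projective compactness}, developed by \v Cap and Gover in
\cite{Proj-comp}, prescribes the singularity of $\nabla$ in terms of a
defining function for the boundary. For metrics, projective compactness
of order $2$ implies an asymptotic normal form, an asymptotic Einstein
condition, and the existence of a conformal structure on $\partial M$,
see \cite{Proj-comp2}.

It is therefore useful to know when the weaker property forces the
stronger one. Theorem 5 of \cite{Scalar} says that this happens as soon
as $\nabla$ extends near no boundary point and the scalar curvature $S$
has non--zero limits at the boundary. Our aim is to give an elementary
proof of this result, in all dimensions and signatures. It appears as
Theorem \ref{thm:main} below.

The proof in \cite{Scalar} starts from the solution $\si$ of the
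metricity equation that corresponds to $g$. This is lifted to a tractor
$L(\si)$, which extends to $\barm$ because it is parallel for the
prolongation connection of Eastwood and Matveev \cite{EM}. Next, $S$ is
identified with a multiple of $\det L(\si)$, the tractor $L(\si)$ is
inverted, and a differential equation for the inverse is derived. This
produces a defining density, to which a criterion from \cite{Proj-comp}
is applied. The generalization by Flood and Gover \cite{FG} and the
c--projective analogue \cite{c-proj} also rest on the prolonged system,
as does every proof of the theorem that we know of. The recent article
\cite{b-calc} replaces tractors by the $b$--tangent bundle, but it
concerns order $1$.

Our argument has two steps, both carried out in a single chart. First,
the metricity equation says that $\si(\be,\be)$ is constant along a
geodesic whenever $\be$ is a parallel covector that annihilates the
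velocity. By following geodesics into the interior, we express $\si$ near
the boundary through its values away from the boundary. This proves that
$\si$ extends, with no reference to curvature (Proposition
\ref{prop:extend}). Second, contracting the transformation law of the
Ricci tensor with $\si$ writes $S$ as a linear combination of
$\tau=|\det\si|$ and its first derivatives, with coefficients that are
smooth up to the boundary. So $\tau$ and $d\tau$ cannot both vanish at a
point where $S\neq0$, and the theorem follows. The only analytic input is
the smooth dependence of solutions of ordinary differential equations on
initial conditions.

Several ingredients have a history. The metricity equation and the
recovery of $g$ from $\si$ go back to Sinjukov and Mike\v s, see
\cite{Sinjukov,Mikes} and Section 2 of \cite{EM}. For surfaces, our
conserved quantity is the classical quadratic integral associated with
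geodesically equivalent metrics, see \cite{TM}. The idea of deducing
regularity from conservation along geodesics was used for Killing tensors
by Kruglikov and Matveev in Section 2.3 of \cite{KM}. Finally, formula
\eqref{scalar} below amounts to computing the bottom slot of $L(\si)$ in
two splittings. Such a computation occurs in Section 2 of
\cite{Proj-comp2}, where projective compactness is a hypothesis. Our
contribution is to obtain the extension of $\si$ directly from the
unprolonged equation, and to observe that \eqref{scalar} then suffices to
finish the proof. No result of the articles just mentioned is assumed.

\section{Results}

\subsection{Projective compactness and the local setting}\label{2.1}
Smooth means $C^\infty$. We assume $n\geq1$, since in dimension one
$S=0$ and there is nothing to prove. For a torsion free connection
$\nabla$ and a one--form $\Ups$, let $\nabla+\Ups$ denote the connection
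$$
(\xi,\eta)\mapsto\nabla_\xi\eta+\Ups(\xi)\eta+\Ups(\eta)\xi .
$$
From now on $\nabla$ is the Levi--Civita connection of $g$. Its
\textit{projective structure extends} to $\barm$ if each boundary point
has a neighborhood $U$ in $\barm$ and a form $\Ups\in\Omega^1(U\cap M)$
such that $\nabla+\Ups$ extends smoothly to $U$. The metric is
\textit{projectively compact of order $2$} if one can always take
$\Ups=\frac{dr}{2r}$ for a \textit{defining function} $r$. This is a
smooth function $r:U\to[0,\infty)$ with zero set $U\cap\partial M$, such
that $dr\neq0$ at each of its zeros.

Suppose that the projective structure extends. Around a given boundary
point, choose $U$ and $\hat\nabla=\nabla+\Ups$ as above, with $U$ a
half--ball in coordinates $x^0,\dots,x^n$ and $U\cap M=\{x^0>0\}$. Indices
refer to these coordinates, and repeated indices are summed. The
Christoffel symbols are related by
\begin{equation}\label{change}
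\hat\Ga^k_{ij}=\Ga^k_{ij}+\Ups_i\delta^k_j+\Ups_j\delta^k_i .
\end{equation}
The form $\frac1{n+2}\hat\Ga^k_{ik}dx^i$ is smooth on $U$, and after
subtracting it from $\Ups$ we may assume that $\hat\Ga^k_{ik}=0$. The
trace of \eqref{change} then reads
$$
(n+2)\Ups_i=-\Ga^k_{ik}=-\tfrac12\partial_i\log|\det(g_{jk})| .
$$
On $U\cap M$ we define a positive function, a symmetric tensor field and
a vector field by
$$
\tau:=|\det(g_{ij})|^{-\frac1{n+2}},\qquad
\si^{ij}:=\tau^{-1}g^{ij},\qquad \mu^i:=\si^{ij}\Ups_j .
$$
With these definitions,
\begin{equation}\label{tau}
\hat\nabla=\nabla+\frac{d\tau}{2\tau}\qquad\text{and}\qquad
\tau=\pm\det(\si^{ij}),
\end{equation}
where the sign is constant because $U\cap M$ is connected. Our task is
thus to show that $\tau$ extends to a defining function.

\begin{lemma}\label{lem:formulae}
Let $\hRic$ be the Ricci tensor of $\hat\nabla$. On $U\cap M$ we have
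\begin{gather}
\hat\nabla_k\si^{ij}=\delta^i_k\mu^j+\delta^j_k\mu^i,\label{metricity}\\
S=\tau\big(\si^{ij}\hRic_{ij}+n\hat\nabla_i\mu^i\big)
-\tfrac{n(n+1)}2\,d\tau(\mu).\label{scalar}
\end{gather}
\end{lemma}
\begin{proof}
Since $\nabla g=0$, formula \eqref{change} gives
$$
\hat\nabla_kg^{ij}=2\Ups_kg^{ij}+\delta^i_kg^{j\ell}\Ups_\ell
+\delta^j_kg^{i\ell}\Ups_\ell .
$$
Together with $d(\tau^{-1})=-2\tau^{-1}\Ups$ this proves
\eqref{metricity}, which is the metricity equation. Its trace is
\begin{equation}\label{div}
\hat\nabla_i\si^{ij}=(n+2)\mu^j .
\end{equation}
As $\Ups$ is closed, the standard formula for the change of the Ricci
tensor takes the form
\begin{equation}\label{ricci}
\Ric_{ij}=\hRic_{ij}+n\big(\hat\nabla_i\Ups_j+\Ups_i\Ups_j\big).
\end{equation}
Indeed, with $A^k_{ij}:=\Ga^k_{ij}-\hat\Ga^k_{ij}$, the difference
$\Ric_{ij}-\hRic_{ij}$ equals
$$
\hat\nabla_kA^k_{ij}-\hat\nabla_iA^k_{kj}+A^k_{k\ell}A^\ell_{ij}
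-A^k_{i\ell}A^\ell_{kj},
$$
and by \eqref{change} the four summands are $-2\hat\nabla_i\Ups_j$,
$(n+2)\hat\nabla_i\Ups_j$, $2(n+2)\Ups_i\Ups_j$ and $-(n+4)\Ups_i\Ups_j$.
By \eqref{div} we have
$\si^{ij}\hat\nabla_i\Ups_j=\hat\nabla_i\mu^i-(n+2)\Ups(\mu)$, so
contracting \eqref{ricci} with $\si^{ij}$ yields
$$
\tau^{-1}S=\si^{ij}\hRic_{ij}+n\hat\nabla_i\mu^i-n(n+1)\Ups(\mu).
$$
Multiplying by $\tau$ and using $2\tau\Ups=d\tau$, we get \eqref{scalar}.
\end{proof}

\subsection{Extension of the scalar curvature via geodesics}\label{2.2}
Let $c$ be a geodesic of $\hat\nabla$ in $U\cap M$, and let $\be$ be a
$\hat\nabla$--parallel covector field along $c$ such that $\be(\dot c)=0$
initially. Then $\be(\dot c)$ vanishes identically, so \eqref{metricity}
implies
\begin{equation}\label{conserved}
\tfrac{d}{dt}\,\si(\be,\be)=(\hat\nabla_{\dot c}\si)(\be,\be)
=2\be(\dot c)\be(\mu)=0 .
\end{equation}
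The vector field $\mu$, about whose boundary behavior we know nothing so
far, has dropped out. This is what makes prolongation unnecessary.

\begin{prop}\label{prop:extend}
If the projective structure of $g$ extends to $\barm$, then $\si$, $\mu$,
$\tau$ and $S$ extend smoothly to each chart $U$ as in Section
\ref{2.1}. In particular, $S$ extends smoothly to $\barm$.
\end{prop}
\begin{proof}
Since $M$ is dense, smooth extensions are unique, and it suffices to work
near a point $x\in U\cap\partial M$. We extend the functions
$\hat\Ga^k_{ij}$ smoothly to a neighborhood of $x$ in $\mathbb R^{n+1}$.

Fix a constant covector $\be$ which is not a multiple of $dx^0$. Then
there is a constant vector $v$ with $\be(v)=0$ and $dx^0(v)>0$. For $y$
near $x$, let $c_y$ be the geodesic of $\hat\nabla$ with $c_y(0)=y$ and
$\dot c_y(0)=v$, and let $\be_y(t)$ be the parallel transport of $\be$
along it. There are $\ep>0$ and a neighborhood $V$ of $x$ in $U$ such
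that $c_y(t)$ and $\be_y(t)$ are defined and smooth for
$(y,t)\in V\times[0,\ep]$, with $c_y(t)$ in the coordinate ball and
$dx^0(\dot c_y(t))>0$. Hence $c_y(\ep)\in U\cap M$ for \textit{all}
$y\in V$. For $y\in V\cap M$ the whole segment $c_y([0,\ep])$ lies in
$U\cap M$, so \eqref{conserved} gives
$$
\si_y(\be,\be)=\si_{c_y(\ep)}\big(\be_y(\ep),\be_y(\ep)\big).
$$
The right hand side evaluates $\si$ at interior points only, so it is a
smooth function of $y$ on all of $V$. Thus $\si(\be,\be)$ extends
smoothly near $x$.

Now consider the basis $dx^0+dx^1,dx^1,\dots,dx^n$. None of its elements,
and no sum of two of them, is a multiple of $dx^0$. By polarization, all
components of $\si$ in this basis extend smoothly near $x$. Then $\tau$
extends by \eqref{tau}, $\mu$ extends by \eqref{div}, and $S$ extends by
\eqref{scalar}.
\end{proof}

\subsection{The main result}\label{2.3}
The theorem of \v Cap and Gover can now be read off from \eqref{scalar}.

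\begin{thm}\label{thm:main}
Let $g$ be a pseudo--Riemannian metric on the interior $M$ of a smooth
manifold with boundary $\barm$, with Levi--Civita connection $\nabla$ and
scalar curvature $S$. Suppose that
\begin{itemize}
\item the projective structure of $\nabla$ extends smoothly to $\barm$;
\item no boundary point has a neighborhood to which $\nabla$ extends
  smoothly;
\item the extension of $S$ from Proposition \ref{prop:extend} has no zero
  on $\partial M$ (as is the case if $S$ is bounded away from zero on
  $M$).
\end{itemize}
Then $g$ is projectively compact of order $2$.
\end{thm}
\begin{proof}
Around any boundary point choose $U$ as in Section \ref{2.1}. By
Proposition \ref{prop:extend}, $\tau$ is smooth on $U$, and it is
positive on $U\cap M$. Let $x\in U\cap\partial M$. If $\tau(x)\neq0$,
then $\nabla=\hat\nabla-\frac{d\tau}{2\tau}$ extends smoothly near $x$,
which is excluded. So $\tau(x)=0$. By continuity, \eqref{scalar} holds on
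all of $U$, and at $x$ it becomes
$$
0\neq S(x)=-\tfrac{n(n+1)}2\,d\tau(\mu)(x).
$$
Hence $d\tau(x)\neq0$. Thus $\tau$ is a defining function, and
$\nabla+\frac{d\tau}{2\tau}=\hat\nabla$ is smooth on $U$.
\end{proof}

\begin{example*}
The formulae of Lemma \ref{lem:formulae} hold in any coordinates, and the
Klein model illustrates them. In the standard coordinates on the unit
ball, $\hat\nabla$ is the flat connection, $\tau=1-|x|^2$,
$\si^{ij}=\delta^{ij}-x^ix^j$ and $\mu^i=-x^i$. Formula \eqref{scalar}
gives
$$
S=-n(n+1)(1-|x|^2)-n(n+1)|x|^2=-n(n+1),
$$
and on the boundary sphere the whole of $S$ comes from the term
containing $d\tau$.
\end{example*}

\end{document}
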